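\documentclass{article}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}

\title{Almost-sure convergence of the noisy min-max game\\ on every regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players move a token down the $d$-ary tree for $n$ rounds, one maximizing and the other minimizing the sum of the i.i.d.\ cookies on the edges it crosses.
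For uniform $\pm1$ cookies, Angel, Ray and Spinka proved that the value $V_n$ converges in distribution when $d\ge3$ and almost surely when $d\ge15$.
We prove that it converges almost surely for every $d\ge2$.
The probability that $V_n$ differs from its limit is exponentially small for $d\ge3$, and of exact order $1/n$ for $d=2$.
For $d=2$ we also determine all fixed points of the distributional recursion.

The method for $d=2$ applies as well, for every $d\ge 2$, to any cookie law with a density: there is a constant $\gamma$ such that $V_n-\gamma n$ converges almost surely.
No moment assumption is needed, and none of the proofs relies on a computer.
\end{abstract}

\section{Introduction}

Attach i.i.d.\ random variables, called \textbf{cookies}, to the edges of the rooted $d$-ary tree $\T_d$.
They are uniform on $\{-1,1\}$ unless we say otherwise.
Two players, who see all the cookies, take turns moving a token one step away from the root, and stop after $n$ moves each.
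The first player wants the sum of the cookies on the token's path to be large, and the second wants it to be small.
The sum obtained under optimal play is the \textbf{value} $V_n$.

Angel, Ray and Spinka \cite{ARS} showed that $(V_n)$ is tight for $d\ge2$, converges in law for $d\ge3$, and converges almost surely for $d\ge15$.
They conjectured almost-sure convergence for $d\ge3$ and convergence in law for $d=2$.
Our main result contains both conjectures.

\begin{thm}\label{thm:main}
For every $d\ge2$, the value $V_n$ converges almost surely to a finite limit $V_\infty$.
\end{thm}

The binary tree does behave differently from the others, and the difference shows in the speed of convergence.

\begin{thm}\label{thm:rates}
There are constants $c,C>0$, depending only on $d$, such that for all $n\ge1$:
\begin{enumerate}[nosep,label=(\roman*)]
\item If $d\ge3$, then $\P(V_n\ne V_\infty)\le Ce^{-cn}$.
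\item If $d=2$, then both $\P(V_n\ne V_\infty)$ and $\P(V_n\neq V_{n+1})$ lie in $[c/n,C/n]$.
\end{enumerate}
\end{thm}

Thus on the binary tree the number of times the value changes is almost surely finite, but has infinite mean.

One may also add a terminal payoff to the game.
Let $(\xi_v)$ be i.i.d.\ and independent of the cookies, and let $V_n^\xi$ be the value when $\xi_v$ is added to the sum if the token stops at $v$.
Write $\Psi$ for the map which takes the CDF of $V_n^\xi$ to that of $V_{n+1}^\xi$.
For $d=2$, a continuum of fixed points of $\Psi$ was found in \cite{ARS}.
Simulations reported there show that the limit law varies continuously with the law of $\xi$, which was taken as a sign that almost-sure convergence might fail.
In fact it holds for every law of $\xi$ on the even integers.

\begin{thm}\label{thm:binary}
Let $d=2$ and $h(s):=2\sqrt s-s$.
\begin{enumerate}[nosep,label=(\roman*)]
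\item A CDF $F$ on $\R$ is fixed by $\Psi$ if and only if $F(t+2)=h(F(t))$ for all $t$.
\item For any law of $\xi$ on $2\Z$, the value $V_n^\xi$ converges almost surely, and its CDF converges to a fixed point exponentially fast in the supremum norm.
\end{enumerate}
\end{thm}

The ``if'' part of (i) is from \cite{ARS}. Our last result concerns other cookie laws.

\begin{thm}\label{thm:density}
Let $d\ge2$ and let the cookie law be any absolutely continuous law on $\R$.
There are a constant $\gamma$ and a CDF $W$, with a continuous and strictly positive density, for which the following holds.
For any law of $\xi$ on $\R$, the sequence $V_n^\xi-\gamma n$ converges almost surely, and its CDF converges to a translate of $W$ exponentially fast in the supremum norm.
If the cookie law is symmetric about $0$, then $\gamma=0$.
\end{thm}

In particular, $V_n$ converges almost surely for every $d\ge2$ when the cookies are uniform on $[-1,1]$ or standard Gaussian.
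Together, these theorems solve Problems 6.1, 6.2, 6.4 and 6.8 of \cite{ARS}.

\subsection{Background}

The game with terminal payoffs and no cookies goes back to Pearl \cite{Pearl}, who proved that its value converges to a constant.
The fluctuations were identified by Ali Khan, Devroye and Neininger \cite{ADN}, and Martin and Stasi\'nski \cite{MS} treated Galton--Watson trees.
For the game with cookies, Devroye and Kamoun \cite{DK} proved a law of large numbers for $V_n/n$; see also \cite{ALMSZ} for the normalized value with bounded payoffs.
The closest earlier work is \cite{ARS}.
Its almost-sure result comes from a Peierls argument, and its result for $3\le d\le14$ from a contraction estimate checked by interval arithmetic.
We use neither of these.
We do use the function $h$, and the symmetry between the two players exploited there.

From the analytic point of view, $\Psi$ is a monotone bistable recursion and $W$ is its travelling wave.
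We take the existence of the wave from a theorem of Yagisita \cite{Yag}, stated as Theorem~\ref{thm:yag} below.
Our proof of convergence in law adapts the sub- and supersolutions of Fife and McLeod \cite{FM} and the squeezing technique of Chen \cite{Chen}; see Lui \cite{Lui} for bistable integral recursions.
These methods concern the law of $V_n$ only, and do not compare different depths in one realization of the cookies.

Such comparisons are the subject of \textbf{endogeny}, in the sense of Aldous and Bandyopadhyay \cite{AB}.
A fixed point of $\Psi$ determines a stationary solution of the min-max recursion on the infinite tree, and it is called endogenous if this solution is a function of the cookies.
Running two copies of a recursion with the same noise, as we do, is the bivariate method of \cite{AB}.
For the game without cookies, Martin and Stasi\'nski \cite{MS} used it to characterize endogeny by the derivative of a one-dimensional map at its fixed point.
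Our recursion \eqref{eq:D} is an infinite-dimensional version of their computation.
Following a disagreement along an exceptional path of moves is also reminiscent of W\"astlund's work \cite{Was} on minimum matching.

\begin{corollary}\label{cor:endo}
For $\pm1$ cookies, the law of $V_\infty$ is endogenous for every $d\ge2$, and for $d=2$ so is every fixed point supported on $2\Z$.
In Theorem~\ref{thm:density}, $W$ is an endogenous fixed point for the game with $\gamma/2$ subtracted from each cookie.
\end{corollary}

\subsection{Notation and formal definitions}

The root is $\rho$, the level of a vertex $v$ is $|v|$, and its set of children is $N(v)$.
A vertex is even or odd according to its level.
We write $X_v$ for the cookie between $v$ and its parent, and $X$ for a generic cookie.
Put $V_n(v)=\xi_v$ for $|v|=2n$, and for $|v|<2n$ put
\begin{equation}\label{eq:rec}
V_n(v)=\begin{cases}\max_{u\in N(v)}\,(X_u+V_n(u)),&v\text{ even},\\[2pt]
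\min_{u\in N(v)}\,(X_u+V_n(u)),&v\text{ odd}.\end{cases}
\end{equation}
From now on we drop the superscript $\xi$, so that $V_n=V_n(\rho)$ and the original game has $\xi\equiv0$.
The CDF of $V_n$ is $F_n$.

All functions are Borel, and $\|\cdot\|$ is the supremum norm.
Set $KG(t):=\E G(t-X)$ and, for $G\colon\R\to[0,1]$,
\[
\Phi_{\max}G:=(KG)^d,\qquad \Phi_{\min}G:=1-(1-KG)^d,\qquad \Psi:=\Phi_{\max}\circ\Phi_{\min}.
\]
Then $F_{n+1}=\Psi F_n$, and $\Psi$ commutes with translations. By the mean value theorem,
\begin{equation}\label{eq:mvt}
\Psi H-\Psi G=a\,K\big(b\,K(H-G)\big),
\end{equation}
where the function $a$ lies between $d(K\Phi_{\min}G)^{d-1}$ and $d(K\Phi_{\min}H)^{d-1}$, and $b$ lies between $d(1-KG)^{d-1}$ and $d(1-KH)^{d-1}$.
Hence $\Psi$ preserves order and is $d^2$-Lipschitz.

Sections~\ref{sec:wave}--\ref{sec:critical} treat two cases together.
\begin{itemize}[nosep]
\item The \textbf{binary case}: $d=2$ with $\pm1$ cookies. Here $\Lambda:=2\Z$ and $\langle G\rangle:=G(0)$.
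\item The \textbf{continuous case}: $d\ge2$ and $X$ has a density. Here $\Lambda:=\R$ and $\langle G\rangle:=\int_0^1G$.
\end{itemize}
In both cases $\xi$ takes values in $\Lambda$, and the restriction of $\Psi G$ to $\Lambda$ depends only on that of $G$.
Constants $c,C>0$ may change from line to line, and may depend on $d$ and on the laws of $X$ and $\xi$.

\subsection{Outline of the proofs}

In both cases above, $\Psi$ has a fixed point $W$ with a positive derivative $w$ (Section~\ref{sec:wave}).
Trapping $F_n$ between two translates of $W$ gives exponential convergence in law (Section~\ref{sec:law}).

The probability that two games on the same tree have values on opposite sides of a threshold satisfies a concave recursion.
Its linearization is the derivative of $\Psi$ at $W$, which fixes the positive function $w$.
The recursion is therefore critical, and the probability is $O(1/n)$, as in Kolmogorov's estimate for a critical branching process.
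This is not summable. However, the probability of a simultaneous disagreement at two siblings is $O(1/n^2)$, which is summable.
A disagreement that recurs at the root must then travel along an infinite path of pivotal vertices.
Pivotal paths satisfy a critical recursion of the same kind, so no infinite one exists (Section~\ref{sec:critical}).

For $\pm1$ cookies and $d\ge3$ the disagreement recursion is subcritical (Section~\ref{sec:d3}).
To see this, we write a single move as an order-reversing map, exhibit an invariant box, and show that the box contains no orbit of period two.
This takes a short list of numerical inequalities, each of which can be checked by hand.

\section{Smooth fixed points}\label{sec:wave}

\begin{prop}\label{prop:wave}
The following hold in the binary case. They also hold in the continuous case once a suitable constant $\gamma/2$ is subtracted from every cookie.
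\begin{enumerate}[nosep,label=(\roman*)]
\item There is a CDF $W$ with $\Psi W=W$ whose derivative $w$ is continuous, strictly positive, and tends to $0$ at $\pm\infty$. In the binary case, $w(t)\le Ce^{-|t|}$.
\item For any $R>0$ and continuous $a,b\colon\R\to(0,\infty)$, there are $m\ge1$ and $c>0$ such that $(aKbK)^mG\ge c\langle G\rangle$ on $\Lambda\cap[-R,R]$ for all $G\ge0$.
\end{enumerate}
\end{prop}

Here $a$ and $b$ act by multiplication. Given a fixed point $W$, we set
\begin{equation}\label{eq:L}
x:=K\Phi_{\min}W,\qquad y:=1-KW,\qquad LG:=d\,x^{d-1}K\big(d\,y^{d-1}KG\big).
\end{equation}
Thus $L$ is the derivative of $\Psi$ at $W$.
Under (i), the functions $x$ and $y$ are continuous and positive, and differentiating $\Psi W=W$ gives $Lw=w$.

\subsection{The binary tree}

\begin{proof}[Proof of Proposition~\ref{prop:wave} in the binary case]
We first repeat an observation from \cite{ARS}.
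If a CDF satisfies $F(t+2)=h(F(t))$ for all $t$, then $KF(t)=\sqrt{F(t-1)}$.
Since $h(s)=1-(1-\sqrt s)^2$, this gives $\Phi_{\max}F=F(\cdot-1)$ and $\Phi_{\min}F=F(\cdot+1)$, so $\Psi F=F$.

The map $h$ is an increasing diffeomorphism of $(0,1)$ with $h(s)>s$ and $h'(s)=s^{-1/2}-1$.
Define $W(t)=(1+t)/4$ on $[0,2]$, and extend it to $\R$ by $W(t+2)=h(W(t))$.
Because $h(\frac14)=\frac34$ and $h'(\frac14)=1$, the result is a $C^1$ CDF with positive derivative.
The ratio $w(t+2)/w(t)=h'(W(t))$ tends to $0$ at $+\infty$ and to $\infty$ at $-\infty$, so $w(t)\le Ce^{-|t|}$.
Part (ii) holds because a simple random walk can go from $t\in2\Z$ to $0$ in exactly $2m$ steps whenever $|t|\le2m$.
\end{proof}

\subsection{Cookies with a density}

Let $\cM$ be the set of non-decreasing, left-continuous functions $\R\to[0,1]$.
The following is \cite[Corollary 5]{Yag}, with the opposite sign convention for speeds.

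\begin{thm}[Yagisita]\label{thm:yag}
Let $Q\colon\cM\to\cM$ preserve order and commute with translations. Assume that:
\begin{enumerate}[nosep,label=(\alph*)]
\item If $G_k\to G$ uniformly on bounded intervals, then $QG_k\to QG$ almost everywhere.
\item For some $s_*\in(0,1)$, the constant functions satisfy $Qs_*=s_*$, $Qs<s$ for $0<s<s_*$, and $Qs>s$ for $s_*<s<1$.
\item If $G_-\in\cM$ has limits $0$ and $s_*$ at $-\infty$ and $+\infty$, if $G_+\in\cM$ has limits $s_*$ and $1$, and if $QG_\pm=G_\pm(\cdot-\gamma_\pm)$, then $\gamma_+<\gamma_-$.
\end{enumerate}
Then $QW=W(\cdot-\gamma)$ for some $\gamma\in\R$ and some $W\in\cM$ with $W(-\infty)=0$ and $W(+\infty)=1$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:wave} in the continuous case]
\emph{Existence.}
We apply the theorem to $\Psi$, which maps $\cM$ to continuous functions in $\cM$.
Condition (a) follows from dominated convergence.
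On constants, $\Psi$ acts as $g(s)=(1-(1-s)^d)^d$, and $g'(s)=d^2(r-r^{d+1})^{d-1}$ with $r=1-s$.
So $g'$ increases strictly from $0$ and then decreases strictly to $0$.
As $g(0)=0$ and $g(1)=1$, condition (b) holds, and $g'(s_*)>1$.

For (c), choose $M$ with $g'(s_*)\P(|X|\le M)^2>1$.
Let $S$ be the sum of two independent cookies, each conditioned to lie in $[-M,M]$.
By \eqref{eq:mvt}, there are $\lambda>1$ and $0<\eps<\min(s_*,1-s_*)$ such that
\[
\pm\big(\Psi(s_*\pm H)(t)-s_*\big)\ge\lambda\,\E H(t-S)\qquad\text{whenever }0\le H\le\eps .
\]
Take $H_\pm=\min(|G_\pm-s_*|,\eps)$. Since $\Psi$ preserves order,
\[
H_\pm(t-\gamma_\pm)\ge\min\big(\eps,\lambda\E H_\pm(t-S)\big)\ge\E H_\pm(t-S).
\]
The last inequality is strict on an interval, because its right side is continuous with limits $0$ and $\eps$.
Integrating the difference of the two ends over $t$ gives $\pm\eps(\E S-\gamma_\pm)>0$.
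Hence $\gamma_+<\E S<\gamma_-$, which proves (c).
We obtain $W$ and $\gamma$. After $\gamma/2$ is subtracted from each cookie, $\Psi W=W$.

\emph{Regularity.}
Since $X$ has a density, $W=\Psi W$ is absolutely continuous, and its density satisfies $w=Lw$ almost everywhere.
Write the density of $X$ as $f=f_1+f_2$, where $f_1,f_2\ge0$, $f_1$ is bounded, and $\int f_2\le1/(2d^2)$.
Splitting the inner $K$ in \eqref{eq:L} accordingly gives $L=L_1+L_2$.
The function $L_1w$ is bounded and integrable, and $L_2$ has norm at most $\frac12$ on both $L^1$ and $L^\infty$.
Therefore $w=\sum_{k\ge0}L_2^kL_1w$ is essentially bounded.
The operator $K$ maps bounded functions to uniformly continuous ones, so $w=Lw$ has a uniformly continuous version.
Being integrable, this version tends to $0$ at $\pm\infty$.

\emph{Part (ii).}
If $X\le0$ almost surely, then $KG\ge G$ for non-decreasing $G$, so $W\ge g(W)$.
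This fails at a point where $s_*<W<1$.
Similarly, $X\ge0$ would give $W\le g(W)$, which fails where $0<W<s_*$.
Hence, for large $M$, the function $\hat f:=\min(f,M)\one_{[-M,M]}$ has positive mass on both half-lines.
So the continuous function $\hat f*\hat f$ is positive at some positive rational and at some negative rational.
A non-empty sum of copies of these two numbers equals $0$, so some even convolution power of $\hat f$ is positive near $0$.
A higher power $\hat f^{*2m}$ is then bounded away from zero on $[-R-1,R]$.
As $a$ and $b$ are bounded away from zero on $[-R-2mM,R+2mM]$, part (ii) follows.

\emph{Positivity.}
If $W(t)\in\{0,1\}$, then $\Psi W=W$ forces $W(t-X-X')=W(t)$ almost surely, where $X'$ is an independent cookie.
Since $X+X'$ takes both signs, iterating this would make the monotone function $W$ constant.
Thus $0<W<1$, and so $x,y>0$.
Translate $W$ so that $\langle w\rangle>0$. Then (ii) and $w=L^mw$ show that $w>0$ everywhere.
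\end{proof}

In the continuous case, we assume through Section~\ref{sec:critical} that $\gamma/2$ has been subtracted from the cookies, unless we say otherwise. This replaces $V_n$ by $V_n-\gamma n$.

\section{Convergence in law}\label{sec:law}

Write $W_\theta(t):=W(t+\theta)$, which is increasing in $\theta$. The aim of this section is the following.

\begin{prop}\label{prop:law}
For every CDF $F$ there are $\theta\in\R$ and $c,C>0$ such that $|\Psi^nF-W_\theta|\le Ce^{-cn}$ on $\Lambda$ for all $n$.
\end{prop}

We first show that a small additive error can be exchanged for a small translation.

\begin{lemma}\label{lem:stab}
There are $\sigma\ge1$ and $\bar q\in(0,1/\sigma]$ such that
\begin{equation}\label{eq:L1}
L1\le\sigma w+\tfrac14,
\end{equation}
and such that the following implications hold on $\Lambda$, for all $[0,1]$-valued $G$, $\theta\in\R$, $q\in[0,\bar q]$ and $k\ge0$:
\begin{align*}
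G\le W_\theta+q\ &\Longrightarrow\ \Psi^kG\le W_{\theta+2\sigma q}+2^{-k}q,\\
G\ge W_\theta-q\ &\Longrightarrow\ \Psi^kG\ge W_{\theta-2\sigma q}-2^{-k}q.
\end{align*}
\end{lemma}

\begin{proof}
We have $L1\le d^2$. Also $L1\to0$ at $\pm\infty$, since $x(-\infty)=y(+\infty)=0$.
Choose $R$ with $L1\le\frac14$ outside $[-R,R]$, and $\sigma\ge1$ with $\sigma w\ge d^2$ on $[-R-1,R+1]$.
This gives \eqref{eq:L1}, and also
\[
qL1\le\min(W_{\sigma q}-W,\ W-W_{-\sigma q})+q/4\qquad\text{for }0\le q\le1/\sigma .
\]
For the first implication, replace $G$ by $\max(G,W_\theta)$ on $\Lambda$ and by $W_\theta$ off $\Lambda$.
After a translation, we may then assume that $W\le G\le W+q$ on $\R$.
By \eqref{eq:mvt},
\[
\Psi G\le W+qL1+Cq^2\le W_{\sigma q}+q/2
\]
if $\bar q$ is small enough. Now iterate. The second implication is proved in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
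Call $G$ \emph{$(\alpha,\beta,q)$-trapped} if $W_\alpha-q\le G\le W_\beta+q$ on $\Lambda$.
As $F$ and $W$ are CDFs, $F$ is $(-A+3,A-3,\bar q)$-trapped for some $A>3$.
By Lemma~\ref{lem:stab},
\begin{equation}\label{eq:start}
\Psi^nF\text{ is }(-A+1,A-1,2^{-n}\bar q)\text{-trapped for all }n.
\end{equation}

We now fix several constants. Choose $R$ so that $w(t)\le1/(4\sigma)$ for $|t|\ge R-A$.
The set of functions between $W_{-A}$ and $W_A$ is invariant under $\Psi$.
On this set, the coefficients in \eqref{eq:mvt} satisfy $a\ge d\,x(\cdot-A)^{d-1}$ and $b\ge d\,y(\cdot+A)^{d-1}$.
So Proposition~\ref{prop:wave}(ii) provides $m$ and $c_1>0$ such that
\begin{equation}\label{eq:harnack}
W_{-A}\le G\le H\le W_A\quad\Longrightarrow\quad\Psi^mH-\Psi^mG\ge c_1\langle H-G\rangle\ \text{ on }\Lambda\cap[-R,R].
\end{equation}
Put $c_2:=\frac12c_1\min_{[-A,A+1]}w$ and $B:=d^{2m}$, and let
\[
\eta:=\min\Big(\frac12,\frac{c_2}{2\|w\|},\frac{\bar q}{2A}\Big),\qquad
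\delta:=\frac{\eta\bar q}{8\sigma AB},\qquad r:=1-\eta+4\sigma B\delta\in\Big[\frac12,1-\frac\eta2\Big].
\]
Finally, choose $k$ with $2^{-k}(1+B\delta)\le\delta/2$.

Suppose that $G$ is $(\alpha,\beta,\delta\ell)$-trapped, where $\ell=\beta-\alpha$ and $-A\le\alpha<\beta\le A$.
We claim that $\Psi^{m+k}G$ is $(\alpha',\beta',\delta r\ell)$-trapped, for some $\alpha',\beta'$ with
\begin{equation}\label{eq:step}
\beta'-\alpha'=r\ell,\qquad \alpha'\ge\alpha-2\sigma B\delta\ell,\qquad\beta'\le\beta+2\sigma B\delta\ell .
\end{equation}
Let $H=\min(\max(G,W_\alpha),W_\beta)$, so that $|\Psi^mG-\Psi^mH|\le B\delta\ell$ on $\Lambda$.
One of $\langle H-W_\alpha\rangle$ and $\langle W_\beta-H\rangle$ is at least $\frac12\langle W_\beta-W_\alpha\rangle$.
Assume it is the first; otherwise exchange the roles of the upper and lower bounds.
Then $\Psi^mH\ge W_\alpha$ everywhere, and by \eqref{eq:harnack}, $\Psi^mH\ge W_\alpha+c_2\ell$ on $\Lambda\cap[-R,R]$.
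On the other hand, $W_{\alpha+2\eta\ell}-W_\alpha$ is at most $c_2\ell$ everywhere, and at most $\eta\ell/(2\sigma)$ outside $[-R,R]$.
Hence, on $\Lambda$,
\[
W_{\alpha+2\eta\ell}-\Big(\frac{\eta\ell}{2\sigma}+B\delta\ell\Big)\le\Psi^mG\le W_\beta+B\delta\ell .
\]
Both errors are at most $\bar q$.
Lemma~\ref{lem:stab} now proves the claim, with $\alpha'=\alpha+\eta\ell-2\sigma B\delta\ell$ and $\beta'=\beta+2\sigma B\delta\ell$.

By \eqref{eq:start}, the claim applies to some $\Psi^{n_0}F$ with $[\alpha_0,\beta_0]=[-A+1,A-1]$.
Applying it repeatedly gives intervals $[\alpha_i,\beta_i]$ of length $\ell_i=r^i\ell_0$.
They stay inside $[-A,A]$, by \eqref{eq:step} and because $2\sigma B\delta\sum_i\ell_i\le\bar q\le1$.
Since $|\alpha_{i+1}-\alpha_i|\le\ell_i$, both endpoints converge geometrically to some $\theta$.
As $W$ is Lipschitz, $|\Psi^{n_0+i(m+k)}F-W_\theta|\le Cr^i$ on $\Lambda$.
The Lipschitz property of $\Psi$ takes care of the intermediate times.
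\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:binary} and~\ref{thm:density}, except for almost-sure convergence]
The statements on convergence of CDFs are Proposition~\ref{prop:law}.
In the binary case, a fixed point $F$ must agree with some $W_\theta$ on $2\Z$, so $F(2)=h(F(0))$.
Applying this to the translates of $F$ gives the ``only if'' part of Theorem~\ref{thm:binary}(i).

Now suppose that the cookies have a symmetric density, and do not recenter them.
The reflection $JG(t):=1-G(-t)$ satisfies $J\Phi_{\min}=\Phi_{\max}J$ and $J\Phi_{\max}=\Phi_{\min}J$.
So the CDF $F=J\Phi_{\min}W$ satisfies $\Psi F=J\Phi_{\min}\Psi W=F(\cdot+\gamma)$.
By Proposition~\ref{prop:law}, the functions $(\Psi^nF)(\cdot+\gamma n)=F(\cdot+2\gamma n)$ converge to a CDF. This forces $\gamma=0$.
\end{proof}

\section{Almost-sure convergence for $d=2$ and for continuous cookies}\label{sec:critical}

Translate $W$ so that $\theta=0$ when Proposition~\ref{prop:law} is applied to the law of $\xi$. Thus
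\begin{equation}\label{eq:exp}
|F_n-W|\le Ce^{-cn}\quad\text{on }\Lambda .
\end{equation}

\subsection{A critical recursion}

For $s\in[0,1]$ and $z\ge0$, let
\[
\Gamma(s,z):=s^d-(s-z)_+^d=d\int_0^z(s-r)_+^{d-1}\,\mathrm dr .
\]
Suppose that each of $d$ independent trials succeeds with probability $s$, and succeeds and is marked with probability $z$.
Then $\Gamma(s,z)$ is the probability that all succeed and at least one is marked.
The integral formula shows that $\Gamma$ is Lipschitz and non-decreasing in each variable, and that for $z,z'\ge0$,
\begin{gather}
\Gamma(s,z+z')\le\Gamma(s,z)+d\,s^{d-1}z',\label{eq:G1}\\
d\,s^{d-1}z-d^2z^2\le\Gamma(s,z)\le d\,s^{d-1}z-s^{d-2}\min(s,z)^2.\label{eq:G2}
\end{gather}
For \eqref{eq:G2}, note that $s^{d-1}-(s-r)_+^{d-1}$ is at most $(d-1)r$, and is at least $s^{d-2}r$ when $r\le s$.

Define two order-preserving maps on bounded non-negative functions by
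\[
Q_0G:=\Gamma\big(x,K(d\,y^{d-1}KG)\big),\qquad Q_1G:=d\,x^{d-1}K\,\Gamma(y,KG).
\]

\begin{lemma}\label{lem:decay}
Let $Q\in\{Q_0,Q_1\}$ and $\eps_n=C_0e^{-c_0n}$, with $C_0,c_0>0$.
Suppose that the functions $G_n\colon\Lambda\to[0,1]$ satisfy $G_{n+1}\le QG_n+\eps_n$ for all $n\ge0$. Then
\[
G_n\le C\Big(\frac wn+\frac1{n^2}\Big)\qquad\text{for all }n\ge1,
\]
where $C$ depends on the sequence $(G_n)$ only through $C_0$ and $c_0$.
\end{lemma}

\begin{proof}
Let $\Theta:=4\sigma(1+\sum_n\eps_n)$.
By \eqref{eq:G2} and $Lw=w$, we have $Q(\tau w)\le\tau w-\tau^2\chi$ for $0\le\tau\le\Theta$, where
\[
\chi=x^{d-2}\min\big(x/\Theta,K(d\,y^{d-1}Kw)\big)^2\quad\text{or}\quad
\chi=d\,x^{d-1}K\big(y^{d-2}\min(y/\Theta,Kw)^2\big)
\]
for $Q_0$ and $Q_1$ respectively.
The function $\chi$ is continuous and positive, and $w$ vanishes at infinity.
So there is $\eta\in(0,1/\Theta]$ with $\chi\ge\eta(w-\frac1{8\sigma})$.
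By \eqref{eq:G1} and \eqref{eq:L1}, for $0\le\tau\le\Theta$ and any constant $q\ge0$,
\begin{equation}\label{eq:super}
Q(\tau w+q)\le Q(\tau w)+qL1\le(\tau-\eta\tau^2+\sigma q)\,w+\frac q2+\frac{\eta\tau^2}{8\sigma}.
\end{equation}
Accordingly, let $\tau_0=0$, $q_0=1$, and
\[
\tau_{n+1}=\tau_n-\eta\tau_n^2+\sigma q_n,\qquad q_{n+1}=\frac{q_n}2+\frac{\eta\tau_n^2}{8\sigma}+\eps_n .
\]
The combination $\zeta_n:=\tau_n+4\sigma q_n$ satisfies
\[
\zeta_{n+1}=\zeta_n-\tfrac12\eta\tau_n^2-\sigma q_n+4\sigma\eps_n .
\]
By induction, $\tau_n,q_n\ge0$ and $\zeta_n\le4\sigma(1+\sum_{k<n}\eps_k)\le\Theta$.
Hence \eqref{eq:super} gives $G_n\le\tau_nw+q_n$ for all $n$.

Since $\zeta_n^2\le2\tau_n^2+8\Theta\sigma q_n$, there is $c>0$ with
\[
\zeta_{n+1}\le\zeta_n-c\zeta_n^2+4\sigma\eps_n\le\frac{\zeta_n}{1+c\zeta_n}+4\sigma\eps_n .
\]
Take $C_1\ge\max(\Theta,2/c)$ such that $4\sigma\eps_n(n+1)(n+2)\le C_1$ for all $n$.
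If $\zeta_n\le C_1/n$, then $\zeta_{n+1}\le C_1/(n+2)+4\sigma\eps_n\le C_1/(n+1)$.
Thus $\tau_n\le\zeta_n\le C_1/n$ for all $n\ge1$.
It follows that $q_{n+1}\le q_n/2+C/n^2$, and so $q_n\le C/n^2$.
\end{proof}

\subsection{Convergence in probability}

Fix $j\ge1$ and put $D_n(t):=\P(V_n\le t<V_{n+j})$.
Consider two games played with the same cookies, and a threshold.
At an odd vertex, the first value is at most the threshold and the second exceeds it exactly when all $d$ options exceed it in the second game, and at least one fails to do so in the first.
At an even vertex, this happens exactly when no option exceeds it in the first game, and at least one does in the second.
The subtrees of different children are independent, so
\begin{equation}\label{eq:D}
D_{n+1}=\Gamma\Big(K\Phi_{\min}F_n,\ K\,\Gamma\big(1-KF_{n+j},KD_n\big)\Big).
\end{equation}

\begin{prop}\label{prop:prob}
The sequence $V_n$ converges in probability to a finite limit $V_\infty$.
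For all $n\ge1$, $1\le j\le\infty$ and $t\in\Lambda$,
\begin{equation}\label{eq:thr}
\P\big(\one_{\{V_n>t\}}\ne\one_{\{V_{n+j}>t\}}\big)\le C\Big(\frac{w(t)}n+\frac1{n^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $j<\infty$. By \eqref{eq:exp}, \eqref{eq:D} and \eqref{eq:G2}, we have on $\Lambda$
\[
D_{n+1}\le\Gamma\big(x,K\,\Gamma(y,KD_n)\big)+Ce^{-cn}\le Q_0D_n+Ce^{-cn},
\]
with constants independent of $j$.
The same holds for $\P(V_{n+j}\le t<V_n)$, whose recursion has $F_n$ and $F_{n+j}$ interchanged.
Lemma~\ref{lem:decay} gives \eqref{eq:thr}.

The sequence $(V_n)$ is tight by \eqref{eq:exp}.
For any $R,\eps>0$, finitely many thresholds in $\Lambda$ separate all pairs of points of $\Lambda\cap[-R,R]$ at distance at least $\eps$.
Hence $(V_n)$ is Cauchy in probability.
The CDF of its limit equals $W$ on $\Lambda$.
In the binary case all values are integers, and in the continuous case $V_\infty$ has no atoms.
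In both cases we may let $j\to\infty$ in \eqref{eq:thr}.
\end{proof}

Applying this in subtrees, we obtain a limit in probability $V_\infty(v)$ at every even vertex, and then at every odd vertex.
These limits satisfy \eqref{eq:rec} almost surely, and $V_\infty(v)$ depends only on the subtree below $v$.
In particular, \eqref{eq:D} holds also for $j=\infty$.

\subsection{Pivotal paths}

Fix $t\in\Lambda$. Let $t_v$ be $t$ minus the sum of the cookies on the path from $\rho$ to $v$, and put
\[
I_n(v):=\one_{\{V_n(v)>t_v\}}\qquad\text{for }|v|/2\le n\le\infty .
\]
For $|v|<2n$, the bit $I_n(v)$ is the maximum of the children's bits if $v$ is even, and their minimum if $v$ is odd.
Call a child $u$ of $v$ \textbf{pivotal} if all its siblings have $I_\infty=0$, when $v$ is even, or all have $I_\infty=1$, when $v$ is odd.
In that case $I_\infty(v)=I_\infty(u)$.
A \textbf{pivotal path} is a downward path in which every vertex after the first is pivotal.

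\begin{lemma}\label{lem:pivotal}
Almost surely, no infinite pivotal path starts at $\rho$.
\end{lemma}

\begin{proof}
Let $\pi_k^i(t)$ be the probability that $I_\infty(\rho)=i$ and a pivotal path of length $2k$ starts at $\rho$.
Given $t_v$, the children of an odd vertex $v$ independently have $I_\infty=1$ with probability $y(t_v)$.
The children of an even vertex independently have $I_\infty=0$ with probability $x(t_v)$.

A pivotal path of zeros continues from an odd vertex when exactly one child has bit $0$, and the path continues from that child.
It continues from an even vertex when all children have bit $0$, and it continues from at least one of them.
Therefore
\[
\pi^0_{k+1}=\Gamma\big(x,K(d\,y^{d-1}K\pi_k^0)\big)=Q_0\pi_k^0 .
\]
For a path of ones the two rules are interchanged, which gives $\pi_{k+1}^1=Q_1\pi_k^1$.
By Lemma~\ref{lem:decay}, both probabilities tend to $0$.
\end{proof}

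\begin{proof}[Proof of almost-sure convergence in Theorems~\ref{thm:binary} and~\ref{thm:density}]
Say that $v$ is \emph{wrong at time $n$} if $I_n(v)\ne I_\infty(v)$.
Condition on the cookies in the first $k$ levels.
Then the vertices at level $k$ are wrong at time $n$ independently, each with probability at most $C_k/n$.
For even $k$ this bound follows from \eqref{eq:thr}, since $t_v\in\Lambda$ and $w$ is bounded.
For odd $k$ it follows because a wrong vertex has a wrong child.

So the probability that a given vertex has two or more wrong children at time $n$ is $O(n^{-2})$.
By the Borel--Cantelli lemma, almost surely this happens only finitely often at each vertex.
We work on this event.

Suppose that $v$ is wrong infinitely often.
At all large times when $v$ is wrong, it has exactly one wrong child.
That child is pivotal, since otherwise a sibling which is not wrong would force $I_n(v)=I_\infty(v)$.
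Hence some pivotal child of $v$ is wrong infinitely often.
If $\rho$ were wrong infinitely often, we could repeat this step to build an infinite pivotal path, contrary to Lemma~\ref{lem:pivotal}.

Thus, almost surely, $\one_{\{V_n>t\}}=\one_{\{V_\infty>t\}}$ for all large $n$.
Letting $t$ range over a countable dense subset of $\Lambda$ shows that $V_n\to V_\infty$ almost surely.
\end{proof}

Taking $\xi\equiv0$ proves Theorem~\ref{thm:main} for $d=2$.

\subsection{Proof of Theorem~\ref{thm:rates}(ii)}

We are in the binary case with $\xi\equiv0$. Let $j\in\{1,\infty\}$.
Since $|V_n|\le2n$, if $V_n\ne V_{n+j}$ then the two are separated by an even threshold $t$ with $|t|\le2n+2$.
Summing \eqref{eq:thr} over these $t$, and using $w(t)\le Ce^{-|t|}$, gives the upper bound.

For the lower bound, we first note that
\begin{equation}\label{eq:pos}
D_n(t)>0\qquad\text{for all even }t\text{ with }|t|\le2n .
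\end{equation}
Indeed, with positive probability the cookies are constant on each of the first $2n$ levels, these constants sum to $t$, and $V_{n+j}(v)\ge2$ for all $v$ at level $2n$.

Next, suppose that $D_n\ge\tau w-q$ on $2\Z$, where $\tau,q\ge0$.
Replace $D_n$ by the smaller function $G=(\tau w-q)_+$ in \eqref{eq:D}.
Using \eqref{eq:exp} and the lower bound in \eqref{eq:G2}, and then \eqref{eq:L1}, we get
\begin{equation}\label{eq:sub}
D_{n+1}\ge LG-C_2\tau(\tau+e^{-cn})\ge(\tau-\sigma q)w-\frac q4-C_2\tau(\tau+e^{-cn})
\end{equation}
on $2\Z$, for a constant $C_2$. We use this with
\[
\tau_n=\frac an,\qquad q_n=\frac a{\sigma n(n+1)} .
\]
These satisfy $\tau_n-\sigma q_n=\tau_{n+1}$, and $q_{n+1}\ge q_n/2$ for $n\ge2$.
So \eqref{eq:sub} carries the inequality $D_n\ge\tau_nw-q_n$ from $n$ to $n+1$, provided that $n\ge2$ and
\[
C_2\Big(\frac an+e^{-cn}\Big)\le\frac1{4\sigma(n+1)} .
\]
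There are $n_0\ge2$ and $a_0>0$ such that this holds for all $n\ge n_0$ and $a\le a_0$.
The set where $\tau_nw-q_n>0$ is $\{w>1/(\sigma(n+1))\}$.
It does not depend on $a$, and it lies in $[-C\log n,C\log n]$.
Increase $n_0$ so that, for $n=n_0$, it lies in $[-2n_0,2n_0]$.
By \eqref{eq:pos}, we have $D_{n_0}\ge\tau_{n_0}w-q_{n_0}$ on $2\Z$ once $a>0$ is small enough.
Hence $D_n(0)\ge\tau_nw(0)-q_n\ge c/n$ for all large $n$, and \eqref{eq:pos} covers the remaining $n$. \qed

\section{Almost-sure convergence for $d\ge3$}\label{sec:d3}

In this section the cookies are uniform on $\{-1,1\}$, $\xi\equiv0$ and $d\ge3$.
We prove Theorem~\ref{thm:rates}(i) and the remaining cases of Theorem~\ref{thm:main}.

\subsection{Reducing to a single move}

Let $B_u=(1+X_u)/2$ for even $u\neq\rho$ and $B_u=(1-X_u)/2$ for odd $u$. These are independent fair bits. Define
\[
Y_0(v)=0,\qquad Y_{m+1}(v)=-\min_{u\in N(v)}\big(B_u+Y_m(u)\big),\qquad Y_m:=Y_m(\rho).
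\]
Induction in \eqref{eq:rec} shows that $V_n(v)=2Y_{2n-|v|}(v)$ for even $v$, and $V_n(v)=-2Y_{2n-|v|}(v)-1$ for odd $v$.
In particular, $V_n=2Y_{2n}$.

For $k\ge0$, let $E_{2k}=\{i\in\Z:i\le-k-1\}$ and $E_{2k+1}=\{i\in\Z:i\ge k+1\}$. Let $E_{-1}=\Z\setminus E_0$.
Then, for $j\ge0$,
\begin{equation}\label{eq:events}
\begin{aligned}
\{Y_{m+1}\in E_j\}&=\textstyle\bigcap_{u\in N(\rho)}\{Y_m(u)\in E_{j+1-2B_u}\}&&\text{for $j$ even},\\
\{Y_{m+1}\notin E_j\}&=\textstyle\bigcap_{u\in N(\rho)}\{Y_m(u)\notin E_{j-1+2B_u}\}&&\text{for $j$ odd}.
\end{aligned}
\end{equation}
For a sequence $p=(p_j)_{j\ge0}$ in $[0,1]$, set $p_{-1}:=1-p_0$ and
\[
\begin{aligned}
s_j(p)&:=\tfrac12(p_{j-1}+p_{j+1}),&(Tp)_j&:=s_j(p)^d&&\text{for $j$ even},\\
s_j(p)&:=1-\tfrac12(p_{j-1}+p_{j+1}),\quad&(Tp)_j&:=1-s_j(p)^d&&\text{for $j$ odd}.
\end{aligned}
\]
By \eqref{eq:events}, the probabilities $p_j^{(m)}:=\P(Y_m\in E_j)$ satisfy $p^{(0)}=0$ and $p^{(m+1)}=Tp^{(m)}$.

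Write $p\preceq p'$ if $p_j\le p_j'$ for all even $j$ and $p_j\ge p_j'$ for all odd $j$. The map $T$ reverses this order. Moreover,
\begin{equation}\label{eq:secant}
|(Tp)_j-(Tp')_j|\le\kappa_j(p,p')\big(|p_{j-1}-p'_{j-1}|+|p_{j+1}-p'_{j+1}|\big),
\end{equation}
where $\kappa_j(p,p'):=\frac12\sum_{i=0}^{d-1}s_j(p)^is_j(p')^{d-1-i}$.

\begin{lemma}\label{lem:box}
There are a product $\cB$ of closed subintervals of $[0,1]$, and weights $(\omega_j)_{j\ge-1}$ taking finitely many positive values, with $\omega_{-1}=\omega_0$, such that:
\begin{enumerate}[nosep,label=(\alph*)]
\item $T\cB\subset\cB$ and $p^{(4)}\in\cB$.
\item $\kappa_j(p,p')(\omega_{j-1}+\omega_{j+1})\le\frac d{d+1}\omega_j$ for all $j\ge3$ and all $p,p'\in\cB$.
\item $\kappa_j(p,p')(\omega_{j-1}+\omega_{j+1})<\omega_j$ for $j=0,1,2$, whenever $p,p'\in\cB$ (possibly equal) satisfy $Tp=p'$ and $Tp'=p$.
\end{enumerate}
\end{lemma}

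\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rates} for $d\ge3$, assuming Lemma~\ref{lem:box}]
Let $\underline p^0$ and $\overline p^0$ be the least and greatest elements of $\cB$ for $\preceq$.
Put $\underline p^{k+1}=T\overline p^k$ and $\overline p^{k+1}=T\underline p^k$.
By (a) and order reversal, $\underline p^k$ increases, $\overline p^k$ decreases, and $\underline p^k\preceq p^{(k+4)}\preceq\overline p^k$.
The coordinatewise limits $\underline p,\overline p\in\cB$ are exchanged by $T$.
By \eqref{eq:secant}, (b) and (c), the finite number $\sup_j|\underline p_j-\overline p_j|/\omega_j$ is at most itself times a constant less than $1$.
So $\underline p=\overline p$, and $p^{(m)}$ converges coordinatewise to a fixed point $p^*\in\cB$.

Let $\Delta_j^{(m)}$ be the probability that exactly one of $Y_m$ and $Y_{m+1}$ lies in $E_j$. Note that $\Delta^{(m)}_{-1}=\Delta^{(m)}_0$.
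If $(A_i,A_i')_{i\le d}$ are i.i.d.\ pairs of events, a union bound gives
\[
\P\Big(\bigcap_iA_i\ \triangle\ \bigcap_iA_i'\Big)\le d\,\max\big(\P(A_1),\P(A_1')\big)^{d-1}\,\P(A_1\triangle A_1').
\]
Applying this to \eqref{eq:events} at times $m$ and $m+1$, we get
\[
\Delta_j^{(m+1)}\le\max_{i\in\{m,m+1\}}\kappa_j(p^{(i)},p^{(i)})\cdot\big(\Delta_{j-1}^{(m)}+\Delta_{j+1}^{(m)}\big).
\]
Use (b) for $j\ge3$. For $j\le2$, use (c) at $p=p'=p^*$ together with $p^{(m)}\to p^*$.
It follows that, for all large $m$, the quantity $\sup_j\Delta_j^{(m)}/\omega_j$ shrinks at each step by a fixed factor $\lambda<1$.
Since $|Y_m|\le m$,
\[
\P(Y_m\ne Y_{m+1})\le\sum_{j=0}^{2m+1}\Delta_j^{(m)}\le C(m+1)\lambda^m .
\]
Hence $Y_m$ is almost surely eventually constant. Summing over $m\ge2n$ gives $\P(V_n\ne V_\infty)\le Ce^{-cn}$.
\end{proof}

\begin{remark}
The limit of $Y_m(v)$ has the same law at every vertex. So $V_\infty(u)$ has the law of $-V_\infty-1$ for $u\in N(\rho)$.
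This reflection symmetry, proved in \cite{ARS} for $d\ge15$, therefore holds for all $d\ge3$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:endo}]
For the law of $V_\infty$ take $\xi\equiv0$, and in the other cases give $\xi$ the law of the fixed point.
The almost-sure limits $V_\infty(v)$ form the stationary solution with that marginal.
They are unaffected by changing finitely many $\xi_v$.
By Kolmogorov's zero-one law, applied conditionally on the cookies, they are functions of the cookies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:box}}

Let $\cB$ consist of the sequences with $p_0\in J_0$, $p_1\in J_1$, $p_j\in[0,\eps]$ for even $j\ge2$, and $p_j\in[0,d\eps]$ for odd $j\ge3$.
Take $\omega_{-1}=\omega_0=1$, $\omega_1=b$, $\omega_j=z$ for even $j\ge2$, and $\omega_j=(d+1)z$ for odd $j\ge3$.
The parameters are as follows.
\[
\begin{array}{c|ccccc}
&J_0&J_1&\eps&b&z\\\hline
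d=3&[0.107,\,0.2]&[0.152,\,0.275]&0.003&4/3&0.032\\
d=4&[0.065,\,0.1]&[0.12,\,0.186]&0.0001&1.825&0.004\\
d\ge5&[0,\,0.577^d]&[0,\,0.154]&10^{-d}&0.51d&0.01
\end{array}
\]
On $\cB$, the affine functions $s_0,s_1,s_2$ take values in the following intervals.
\begin{equation}\label{eq:ranges}
\begin{array}{c|ccc}
&s_0&s_1&s_2\\\hline
d=3&[0.476,\,0.584]&[0.8985,\,0.9465]&[0.076,\,0.142]\\
d=4&[0.51,\,0.5605]&[0.94995,\,0.9675]&[0,\,0.0932]\\
d\ge5&[0,\,0.577]&[1-\frac12(0.577^d+10^{-d}),\,1]&[0,\,0.1]
\end{array}
\end{equation}

\paragraph{Part (a).}
Taking $d$-th powers in \eqref{eq:ranges} shows that $\big((Tp)_0,(Tp)_1,(Tp)_2\big)$ lies in
\[
\begin{aligned}
&[0.1078,\,0.1992]\times[0.152,\,0.2747]\times[0,\,0.0029]&&\text{for }d=3,\\
&[0.0676,\,0.0987]\times[0.1237,\,0.1857]\times[0,\,0.00008]&&\text{for }d=4,
\end{aligned}
\]
as required. For $d\ge5$, only $(Tp)_1$ needs checking.
It is at most $1-0.968^5<0.151$ for $d=5$, and at most $\frac d2(0.577^d+10^{-d})<0.111$ for $d\ge6$.
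In all cases, $(Tp)_j\le1-(1-\eps)^d\le d\eps$ for odd $j\ge3$, and $(Tp)_j\le(d\eps)^d\le\eps$ for even $j\ge4$.
So $T\cB\subset\cB$.

For $d\ge5$ we already have $p^{(0)}\in\cB$.
For $d=3,4$, we have $p^{(m)}_j=0$ for $j\ge m$. The other coordinates, rounded to five decimals, are
\[
\begin{array}{c|l|l}
m&d=3&d=4\\\hline
1&0.125&0.0625\\
2&0.08374,\ 0.17603&0.04828,\ 0.11926\\
3&0.16290,\ 0.12042,\ 0.00068&0.08223,\ 0.09312,\ 0.00001\\
4&0.10974,\ 0.22585,\ 0.00022,\ 0.00102&0.06527,\ 0.15461,\ 0.00000,\ 0.00003
\end{array}
\]
Hence $p^{(4)}\in\cB$.

\paragraph{Part (b).}
For odd $j\ge3$, use $\kappa_j\le d/2$.
For even $j\ge4$, we have $\kappa_j\le\frac d2(d\eps)^{d-1}\le\frac d2(d+1)^{-2}$, because $d\eps\le1/(d+1)$.
Both bounds give (b).

\paragraph{Part (c).}
The three inequalities to prove are
\begin{equation}\label{eq:three}
\kappa_0(1+b)<1,\qquad\kappa_1(1+z)<b,\qquad\kappa_2\big(b+(d+1)z\big)<z .
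\end{equation}
For $d\ge4$, they follow from $\kappa_j\le\frac d2(\max_{\cB}s_j)^{d-1}$.

If $d\ge5$, then $\kappa_0(1+b)\le\frac d2\,0.577^{d-1}(1+0.51d)$.
This is less than $0.984$ at $d=5$, and it decreases in $d$ since $0.577\,(6/5)^2<1$.
The other two left sides are at most $0.505d<b$ and $\frac12d^210^{1-d}<z$.

If $d=4$, then $\kappa_0\le0.353$, $\kappa_1\le1.812$ and $\kappa_2\le0.002$.
The left sides in \eqref{eq:three} are then less than $0.998$, $1.82$ and $0.0037$.

If $d=3$, we need the assumption that $T$ exchanges $p$ and $p'$.
Let $\bar p_j$ and $\bar s_j$ be the averages of $p_j$ and $s_j$ over these two points, and let $\delta_j=\frac12|s_j(p)-s_j(p')|$.
By \eqref{eq:ranges}, $\delta_0\le0.054$, $\delta_1\le0.024$ and $\delta_2\le0.033$.
We have $\bar s_j=s_j(\bar p)$ and
\[
\kappa_j=\tfrac12(3\bar s_j^2+\delta_j^2),\qquad
\bar p_0=\bar s_0^3+3\bar s_0\delta_0^2,\qquad
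1-\bar p_1=\bar s_1^3+3\bar s_1\delta_1^2 .
\]
Substitute the last identity in $\bar s_0=\frac12(1-\bar p_0+\bar p_1)$, and use $0\le1-\frac12\bar p_0-\bar s_1\le0.0015$ and $1-\frac12\bar p_0\le0.9465$.
With $\varphi(r):=1-\frac r2-\frac12(1-\frac r2)^3$, we obtain
\begin{equation}\label{eq:boot}
\varphi(\bar p_0)-0.001\le\bar s_0\le\varphi(\bar p_0)+0.0021,\qquad\bar s_0^3\le\bar p_0\le\bar s_0^3+0.0052 .
\end{equation}
The function $\varphi$ is increasing on $[0,0.2]$.
To five decimals, its values at $0.107$, $0.141$, $0.161$ and $0.2$ are $0.52253$, $0.52797$, $0.53079$ and $0.53550$.
Starting from $\bar p_0\in[0.107,0.2]$, the bounds \eqref{eq:boot} give in turn
\[
\bar s_0\in[0.521,\,0.538],\quad\bar p_0\in[0.141,\,0.161],\quad\bar s_0\in[0.5269,\,0.533],\quad\bar p_0\in[0.146,\,0.157].
\]
It follows that $\bar s_1\le0.927$, that $\bar p_1=2\bar s_0-1+\bar p_0\le0.223$, and that $\bar s_2\le0.116$.
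Therefore $\kappa_0\le0.428$, $\kappa_1\le1.29$ and $\kappa_2\le0.021$.
The left sides in \eqref{eq:three} are less than $0.999$, $1.332$ and $0.031$, which completes the proof. \qed

\section{Discussion and open problems}

\paragraph{The binary tree.}
Theorem~\ref{thm:rates} gives the order of $\P(V_n\ne V_\infty)$ but not the constant. The analogy with critical branching processes suggests a sharper statement.

\begin{problem}
For $d=2$, prove that $n\,\P(V_n\ne V_\infty)$ converges, and identify the limit.
\end{problem}

\paragraph{Random boundary conditions.}
For $\pm1$ cookies and $d\ge3$, our analysis is confined to the box $\cB$.
The questions of \cite{ARS} about the full set of fixed points, and about a critical Bernoulli boundary condition, remain open in this range.

\paragraph{Other cookie distributions.}
The density in Theorem~\ref{thm:density} is used to obtain Proposition~\ref{prop:wave}.
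Lattice laws face an additional obstruction: for integer cookies, $V_n-\gamma n$ can converge almost surely only if $\gamma$ is an integer.

\begin{problem}
Is there, for every atomless cookie law, a constant $\gamma$ such that $V_n-\gamma n$ converges almost surely?
\end{problem}

\end{document}
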